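\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\nTL}{\mathrm{nTL}}
\newcommand{\Nil}{\mathcal N}
\newcommand{\ttt}{\mathbf t}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmnn}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The center of the nilTemperley--Lieb algebra\\ of an arbitrary Coxeter system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benkart and Meinel determined the center of the nilTemperley--Lieb algebra of type affine $A$. We give a basis and the multiplication table of the center for every Coxeter system of finite rank. In the irreducible case, homogeneous central elements of positive degree that are not nilpotent occur only in affine types, and we list them. Nonzero nilpotent central elements occur exactly when the Coxeter graph is a tree satisfying three local conditions. As applications, we decide when the center is trivial and when the algebra is finitely generated over its center.
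\end{abstract}

\section{Introduction}

This paper determines the center of the nilTemperley--Lieb algebra of any Coxeter system $(W,S)$ of finite rank, over any field. In type $\tilde A$ this was done by Benkart and Meinel \cite{BM}, by means of a faithful representation on particle configurations. We work instead with the heaps of fully commutative elements, and count the letters that separate two consecutive occurrences of a generator.

For a field $\kk$, the {\it nilTemperley--Lieb algebra} $\nTL(W)$ of Biagioli, Jouhet and Nadeau \cite[Sec.~6]{BJN} has generators $a_s$, $s\in S$, and relations
\[
a_s^2=0,\qquad a_sa_t=a_ta_s\ \text{ if } m_{st}=2,\qquad
\underbrace{a_sa_ta_s\cdots}_{m_{st}}=0\ \text{ if } 3\le m_{st}<\infty .
\]
The following earlier work is closest to ours.

\begin{itemize}
\item {\it The center is known in type $\tilde A_{N-1}$.}

Postnikov \cite{Po} constructed central elements $\ttt_1,\dots,\ttt_{N-1}$. The main theorem of \cite{BM} says that the center is $\kk[\ttt_1,\dots,\ttt_{N-1}]/(\ttt_i\ttt_j\mid i\ne j)$. It is also shown there that the algebra is a finitely generated module over its center.

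\item {\it The center of a quotient is known in type $\tilde C$.}

Green \cite{Gr2} studied a proper quotient of $\nTL(\tilde C_n)$, with a basis of minuscule elements, and proved that its center is a polynomial ring in one variable.

\item {\it Centers of several related algebras are known.}

See \cite{Br} and \cite{BL} for the nilCoxeter algebras of types $A$ and $\tilde A$, and \cite{Vl} for the affine Temperley--Lieb algebra. Marquis and Raum \cite{MR} proved that Hecke algebras of irreducible type that is neither finite nor affine have trivial center. The analogue for $\nTL(W)$ turns out to hold modulo nilpotent elements, and to fail otherwise.

\item {\it Long fully commutative elements are understood in affine types.}

They are described from different points of view in \cite{BJN}, \cite{Pe} and \cite{GG}, and are closely related to Green's full heaps \cite{Gr1}. The list of periodic heaps in Section~\ref{sec:periodic} is therefore not new, although we include a proof. The Cartan matrices and weights that we attach to heaps come from the theory of full heaps.
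\end{itemize}

The paper is organized as follows. Section~\ref{sec:notation} fixes notation. In Section~\ref{sec:classes} we obtain a basis of the center consisting of sums of two kinds, which are classified in Sections~\ref{sec:periodic} and~\ref{sec:maximal}. Section~\ref{sec:center} assembles the main result, Theorem~\ref{thm:center}:

\begin{thmnn}
Let $W$ be irreducible of rank at least $3$. The center of $\nTL(W)$ is isomorphic to
\[
\kk\ \oplus\ \ttt_1^{e_1}\kk[\ttt_1]\ \oplus\dots\oplus\ \ttt_\nu^{e_\nu}\kk[\ttt_\nu]\ \oplus\ \Nil ,
\]
where $\Nil^2=0$ and any two different summands other than $\kk$ have product zero. We have $\nu=0$ except in the following types:
\[
\begin{array}{c|ccccccc}
W&\tilde A_n&\tilde B_n&\tilde C_n&\tilde D_n&\tilde E_6&\tilde E_7&\tilde G_2\\ \hline
\nu&n&2&2&3&2&1&1\\
(e_i)&(1,\dots,1)&(1,1)&(1,2)&(1,1,1)&(1,1)&(1)&(2)
\end{array}
\]
The nilradical $\Nil$ has an explicit basis indexed by the pairs $(u,x)$, where $u$ is a maximal fully commutative element and $x$ is a tight border of $u$ (Definition~\ref{def:tight}). It is nonzero if and only if the Coxeter graph is an admissible tree (Definition~\ref{def:adm}).
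\end{thmnn}

Thus the theorem of \cite{BM} does not carry over unchanged even to the other affine types. Cusps appear in types $\tilde C$ and $\tilde G_2$, and nilpotent central elements appear in every affine type other than $\tilde A_n$ and $\tilde C_2$. For general $W$ the center need not be finitely generated. In Section~\ref{sec:finite} we find the exact range of the finiteness theorem of \cite{BM}:

\begin{thmnn}
For irreducible $W$, the algebra $\nTL(W)$ is a finitely generated module over its center if and only if it is finite dimensional or $W$ is affine.
\end{thmnn}

In Section~\ref{sec:classical} we list the basis of $\Nil$ in types $\tilde B$, $\tilde C$, $\tilde D$ and count it. We have no closed formula for $\dim\Nil$ in general, and we do not evaluate it in types $\tilde E$ and $\tilde F_4$. However, the Hilbert series of the center is always a rational function that can be computed from the graph (Corollary~\ref{cor:rational}). Section~\ref{sec:construction} contains the postponed construction of maximal elements for admissible trees.

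\section{Notation}\label{sec:notation}

Let $\Gamma$ be the Coxeter graph of $(W,S)$, with an edge $\{s,t\}$ labelled $m_{st}$ whenever $m_{st}\ge3$. An edge is {\it simple} if its label is $3$. We write $A=\nTL(W)$ and denote its center by $Z$.

{\it We assume that $\Gamma$ is connected and $3\le|S|<\infty$.} The remaining cases of finite rank are dealt with in Remark~\ref{rem:small}.

Let $M$ be the monoid of words in $S$ modulo the relations $st=ts$ for $m_{st}=2$. It is cancellative, and its elements are called {\it traces}. The {\it degree} of $w\in M$ is $(|w|_s)_{s\in S}$, where $|w|_s$ counts the occurrences of $s$. We say that $w$ has {\it full support} if all $|w|_s$ are positive. The {\it edge word} of $w$ on an edge $\{s,t\}$ is obtained by deleting all other letters. A trace is determined by its edge words.

The {\it heap} of $w$ is the set of occurrences of letters in $w$, with the partial order generated by $p<q$ whenever $p$ is to the left of $q$ and their letters are equal or adjacent. We write $p\lessdot q$ for a cover. Factors of $w$ correspond to convex subsets, and prefixes to order ideals. A prefix consists of the first few occurrences of each letter. Hence, if $x,y$ are prefixes of one trace and $|x|_s\le|y|_s$ for all $s$, then $x$ is a prefix of $y$. Reversing words gives a mirror image of every statement below, which we use freely.

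Let $F\subset M$ be the set of traces with no factor $ss$ and no alternating factor $sts\cdots$ of length $m_{st}\ge3$. The monomials $a_w$, $w\in F$, form a basis of $A$, and $a_w=0$ for $w\notin F$. By \cite{St}, each $w\in F$ is the set of all reduced words of an element of $W$, and the elements so obtained are the {\it fully commutative} ones.

\begin{defi}
An {\it $s$-gap} is a pair of consecutive occurrences of $s$. Its {\it content} is the set of occurrences of neighbours of $s$ between them. The gap is {\it empty} or {\it short} if its content has $0$ or $1$ elements, respectively. A {\it braid} of length $\ell\ge3$ on an edge $\{s,t\}$ consists of consecutive letters $p_1,\dots,p_\ell$ of the edge word which alternate and for which all the gaps $(p_i,p_{i+2})$ are short. An {\it obstruction} is an empty gap or a braid of length $m_{st}$ on some edge $\{s,t\}$.
\end{defi}

The next lemma is a form of Stembridge's criterion \cite[Prop.~3.3]{St}.

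\begin{lemma}\label{lem:obstruction}
A trace lies in $F$ if and only if it has no obstruction.
\end{lemma}

\begin{proof}
A forbidden factor is an obstruction. Conversely, we must show that obstructions are convex. This is clear for empty gaps. Suppose that a saturated chain from $p_1$ to $p_\ell$ leaves a braid by a cover $p_i\lessdot q$ and next meets it at $p_j$. The letter of $q$ is adjacent to that of $p_i$. If $i\le\ell-2$, then $q$ is comparable with $p_{i+2}$, so it is a second element in the content of $(p_i,p_{i+2})$, which is impossible. Hence $i=\ell-1$, and by symmetry $j=2$. This contradicts $i<j$, since $\ell\ge3$.
\end{proof}

If $s$ occurs in $w$, let $r_s(w)$ be the number of occurrences of neighbours of $s$ after the last $s$, and $l_s(w)$ the number before the first $s$. Lemma~\ref{lem:obstruction} gives the following rule.
\begin{itemize}
\item[(B)] If $w\in F$ and $ws\notin F$, then $s$ occurs in $w$. Either $r_s(w)=0$, or $r_s(w)=1$ and the new letter ends a braid of length $m_{st}$ on some edge $\{s,t\}$.
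\end{itemize}
Call $w$ {\it ample} if it has full support and $|w|_s+|w|_t\ge m_{st}-1$ for every edge $\{s,t\}$.

\begin{lemma}\label{lem:ample}
If $w$ is ample, $xw\in F$ and $ws\in F$, then $xws\in F$.
\end{lemma}

\begin{proof}
An obstruction in $xws$ consists of the new letter together with either the last $s$ of $xw$ or the last $m_{st}-1$ letters of an edge word of $xw$. It therefore lies in $ws$.
\end{proof}

For $w$ of full support, the {\it periodic heap} $H=H(w)$ is the heap of the infinite word $\cdots www\cdots$, considered up to isomorphisms preserving letters. It is {\it fully commutative} if it has no obstruction. A {\it cut} is a nonempty proper order ideal of $H$. Since $\Gamma$ is connected, each element of $H$ is comparable with all but finitely many others. So any two cuts differ by a finite set, and are linked by adding and removing one element at a time.

An automorphism of $H$ that fixes the occurrences of one letter fixes those of its neighbours. The automorphism group is therefore infinite cyclic. Let $\tau$ be the generator that moves elements to the right. For a cut $I$, let $y_I$ be the trace $\tau I\setminus I$, so that $\tau^nI\setminus I=y_I^n$, and put
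\[
C_n(H)=\{y_I^n\mid I\text{ a cut}\}\qquad(n\ge1).
\]
All the $y_I$ have the same degree, and $w\in C_n(H)$ for some $n$. We call $s$ {\it addable} at $I$ if it is the letter of a minimal element of $H\setminus I$, and {\it removable} if it is the letter of a maximal element of $I$. Equivalently, $y_I$ begins, respectively ends, with $s$.

\begin{lemma}\label{lem:square}
A braid on $\{s,t\}$ in $H(w)$ has length at most $|w|_s+|w|_t+1$. If $w^2\in F$, then $H(w)$ is fully commutative.
\end{lemma}

\begin{proof}
If there were a longer braid, periodicity would force every $s$-gap to have content $\{t\}$ and every $t$-gap to have content $\{s\}$. But $s$ or $t$ has a further neighbour, which lies in some gap. It follows that every obstruction lies in two consecutive copies of $w$.
\end{proof}

\section{Closed classes}\label{sec:classes}

A {\it shift} from $w$ to $w'$ is a relation $ws=sw'\in F$ with $s\in S$. Shifts generate an equivalence relation on $F$. They preserve the degree, so the classes are finite. A class $C$ is {\it closed} if, for all $w\in C$ and $s\in S$,
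\[
ws\in F\ \Rightarrow\ ws\text{ begins with }s,\qquad sw\in F\ \Rightarrow\ sw\text{ ends with }s.
\]
We put $z_C=\sum_{w\in C}a_w$.

\begin{ex}
In type $\tilde D_4$, let $s$ be the branch vertex and $f$ the product of the four leaves. Then $\{sf,fs\}$ is a closed class. Indeed, the product of $a_{sf}+a_{fs}$ with $a_s$ on either side is $a_{sfs}$, and its products with the other generators vanish. This central element has square zero.
\end{ex}

\begin{prop}\label{prop:basis}
The sums $z_C$ over the closed classes form a basis of $Z$. If $C\ne\{1\}$ is closed and $w\in C$, then $w$ has full support. If moreover $wx\in F$, then $wx=xw'$ for some $w'\in C$, and $x$ is a prefix of a power of $w$.
\end{prop}

\begin{proof}
Let $z=\sum c_wa_w$ and $u\in F$. The coefficient of $a_u$ in $za_s$ is $c_w$ if $u=ws$, and is $0$ if $u$ does not end with $s$. Comparing with $a_sz$, we see that $z$ is central exactly when $c$ is constant on classes and vanishes on those that are not closed.

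If $w\ne1$ does not have full support, choose a missing letter $s$ adjacent to a letter of $w$. Then $ws$ lies in $F$ and does not begin with $s$.

Finally, $a_{wx}$ occurs in $z_Ca_x=a_xz_C$, so $wx=xw'$ with $w'\in C$. Thus $x$ is a prefix of $w^nx=x(w')^n$, and hence of $w^n$ for large $n$.
\end{proof}

\begin{rem}\label{rem:small}
If $\Gamma$ is disconnected, then $A$ and $Z$ are the tensor products of the algebras and centers of the components. In rank $1$ the algebra is commutative. In rank $2$, with label $m\ge3$, the first assertion of Proposition~\ref{prop:basis} still holds. It gives the basis of $Z$ consisting of $1$, the elements $(a_sa_t)^j+(a_ta_s)^j$ with $2\le2j\le m-2$, and, if $m<\infty$, the two monomials of length $m-1$.
\end{rem}

If $H$ is fully commutative, then $C_n(H)$ is a class, since the shifts from and to $y_I^n$ correspond to adding an element to $I$ and removing one. We call such classes {\it periodic}. A closed class that is neither periodic nor $\{1\}$ is {\it bounded}. By Lemma~\ref{lem:square}, the elements $w$ of a bounded class satisfy $w^2\notin F$.

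\begin{prop}\label{prop:product}
Let $C,D\ne\{1\}$ be closed classes. If $C=C_n(H)$ and $D=C_{n'}(H)$ for one fully commutative periodic heap $H$, then $z_Cz_D=z_{C_{n+n'}(H)}$. Otherwise $z_Cz_D=0$.
\end{prop}

\begin{proof}
Suppose that $w\in C$, $v\in D$ and $wv\in F$. By Proposition~\ref{prop:basis} and its mirror image, $wv=vw'=v'w$ for some $w',v'$. The prefixes $v$ and $v'$ have the same degree, so they are equal, and $wv=vw$.

It follows that $w$ and $v$ are powers of one trace $y$ (compare \cite{Du}). Indeed, their edge words commute, so their degrees are proportional. The shorter one is then a prefix of the longer, and we may cancel it and repeat.

Now $y^2\in F$, so $H=H(y)$ is fully commutative by Lemma~\ref{lem:square}. We have $w=y_I^n$ and $v=y_J^{n'}$ for some cuts $I,J$ of $H$, and so $C=C_n(H)$ and $D=C_{n'}(H)$. Since $y_I$ and $y_J$ are prefixes of $wv$ of equal degree, they coincide. This gives the formula.
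\end{proof}

\section{Periodic classes}\label{sec:periodic}

\begin{prop}\label{prop:affine}
Let $H$ be a fully commutative periodic heap such that some $C_n(H)$ is closed. Then $W$ is affine. More precisely, one of the following holds.
\begin{itemize}
\item[\rm(a)] $\Gamma$ is the path $v,t,s$ with $m_{vt}=3$ and $m_{ts}=6$, and $H=H(vtsts)$.
\item[\rm(b)] All labels are at most $4$. There are numbers $c_{st}\in\{1,2\}$, for adjacent $s,t$, such that $c_{st}c_{ts}=m_{st}-2$ and the sum of the $c_{st}$ over the content of any $s$-gap is $2$.
\end{itemize}
\end{prop}

\begin{proof}
If $s$ is not addable at a cut $I$, then $y_I^ns\notin F$ by closedness. As $y_I^n$ is also the final part $I\setminus\tau^{-n}I$ of $I$, rule (B) applies to $I$ and $s$.

{\it Every content has at most two elements.} Otherwise take the cut generated by the first two elements of the content of an $s$-gap. Then $s$ is not addable and $r_s=2$, contradicting (B). In particular no edge word has three equal letters in a row, so:
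\begin{itemize}
\item[$(\star)$] Each neighbour of $s$ occurs in at least one of any two adjacent $s$-gaps.
\end{itemize}
With $d_s=|y_I|_s$, we also get $\sum_{t\sim s}d_t\le2d_s$, where $t\sim s$ denotes adjacency. Equality holds exactly when no $s$-gap is short.

{\it If $m=m_{st}\ge4$, then $m<\infty$ and every cover $p\lessdot q$ with letters $s,t$ lies in a braid of length $m-1$.} If the gap $(p,p')$ starting at $p$ is short, then $q\lessdot p'$, and we replace $(p,q)$ by $(q,p')$. Repeating this, we move along a braid, so by Lemma~\ref{lem:square} we reach a cover $p\lessdot q$ for which the gap starting at $p$ is not short. Its content has a second element, which is not below $q$. So the letter of $p$ is not addable at the cut generated by $q$. By (B), $m$ is finite and there is a braid of length $m-1$ ending with $p,q$. It contains the original cover, because $H$ has no braid of length $m$ on this edge.

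{\it If some label $m_{st}$ is at least $4$, then $\Gamma$ is a tree.} An occurrence of $t$ is minimal or maximal in the content of the $s$-gap containing it, so it forms a cover with one end of that gap. Hence $H$ has a short gap. If $\Gamma$ contained a cycle, summing $\sum_{t\sim s}d_t\le2d_s$ over its vertices would show that $\Gamma$ is this cycle and that no gap is short.

In a tree, two consecutive different letters of an edge word always form a cover. So if $m_{st}\ge4$, the edge word on $\{s,t\}$ is covered by its maximal braids, all of length $m_{st}-1$. Each of these begins with the generator with which the previous one ends. The two either share that occurrence or are consecutive in the edge word.

Suppose now that $m=m_{st}\ge5$, and choose the notation so that $t$ has a neighbour $v\ne s$. By $(\star)$, two adjacent $t$-gaps cannot both have content $\{s\}$. So no braid contains three occurrences of $t$, and $m\le6$.

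Let $m=6$. All maximal braids are $ststs$. By $(\star)$, $s$ is a leaf, so successive braids share an occurrence of $s$. By $(\star)$ again, the $t$-gaps have alternately the contents $\{s\}$ and $\{s,v\}$. Thus $t$ has no third neighbour and every $v$-gap has content $\{t,t\}$. So $v$ is a leaf. There is no braid on $\{t,v\}$, so $m_{tv}=3$. This is case (a).

Let $m=5$. The maximal braids are alternately $stst$ and $tsts$, and by $(\star)$ they never share an occurrence of $t$. The contents of the $t$-gaps thus follow the pattern $\{s\},G,\{s\},G'$, where $s$ occurs in $G'$ and not in $G$. By $(\star)$, every other neighbour of $t$ occurs in both $G$ and $G'$. Hence $G'=\{s,v\}$ and $t$ has no third neighbour. The two $v$-gaps meeting at the $v$ in $G'$ have content $\{t,t\}$, so $v$ is a leaf by $(\star)$. This occurrence of $v$ lies in no braid, so $m_{tv}=3$. Then $G$ must contain two occurrences of $v$, and they form an empty gap. So $m=5$ is impossible.

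Finally let all labels be at most $4$. On an edge labelled $4$ all maximal braids have the same form, say $sts$. Every $t$ is then the whole content of an $s$-gap, and no $s$ is the whole content of a $t$-gap. Put $c_{st}=2$ and $c_{ts}=1$. On simple edges put $c_{st}=c_{ts}=1$. This gives (b), and so $\sum_{t\sim s}c_{st}d_t=2d_s$. The indecomposable generalized Cartan matrix with entries $-c_{st}$ on the edges thus annihilates a positive vector. It is therefore of affine type \cite[Ch.~4]{Kac}, and its Weyl group is $W$.
\end{proof}

We turn to the affine types. In types $\tilde B_n$, $\tilde C_n$, $\tilde D_n$, the graph is a path $s_1,\dots,s_k$ of simple edges with a {\it cap} at each end. The left cap is either a {\it single} leaf $f$, joined to $s_1$ with label $4$, or a {\it fork} of two leaves $f_1,f_2$, joined to $s_1$ by simple edges. For a fork we write $f=f_1f_2$. The right cap, at $s_k$, is denoted by $g$ in the same way. There are $\varphi=0,1,2$ forks in types $\tilde C_n,\tilde B_n,\tilde D_n$ respectively, and $k=n-1-\varphi$. In type $\tilde B_n$ we put the fork on the left. In types $\tilde E_6$ and $\tilde E_7$ the branch vertex is $0$, and the three arms are numbered outwards, with zero, one and two primes. Consider the following words.
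\[
\begin{array}{l|l}
\tilde A_n&(s_1\cdots s_i)(s_{n+1}s_n\cdots s_{i+1}),\quad 1\le i\le n\\
\tilde B_n,\tilde C_n,\tilde D_n&f\,s_1\cdots s_k\,g\,s_k\cdots s_1\\
\tilde B_n&f_1\,s_1\cdots s_k\,g\ f_2\,s_1\cdots s_k\,g\\
\tilde C_n&f\,s_1\cdots s_k\,g\qquad(\dagger)\\
\tilde D_n&f_1\,s_1\cdots s_k\,g_1\ f_2\,s_1\cdots s_k\,g_2,\ \text{ and the same with $g_1,g_2$ exchanged}\\
\tilde E_6&0\,1\,1'\,2'\ \ 0\,1'\,1''\,2''\ \ 0\,1''\,1\,2,\ \text{ and the same with two arms exchanged}\\
\tilde E_7&0\,1\,2\,3\,1'\ \ 0\,1\,2\,1''\ \ 0\,1\,1'\,2'\,3'\ \ 0\,1'\,2'\,1''\\
\tilde G_2&vtsts\qquad(\dagger)
\end{array}
\]

\begin{prop}\label{prop:list}
Let $W$ be affine. The fully commutative periodic heaps are the heaps $H(y)$ of the words $y$ in the table, and these are pairwise nonisomorphic. All their classes $C_j(H)$, $j\ge1$, are closed, except $C_1(H)$ in the two cases marked $(\dagger)$.
\end{prop}

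\begin{proof}
Let $H$ be a fully commutative periodic heap. Write $W$ as the semidirect product of its translations and a finite Weyl group $W_0$ generated by $S_0\subset S$, and put $e=|W_0|$. Then each $w=y_I^e$ is a translation. It acts on the affine simple roots by $w^{\pm1}\alpha_s=\alpha_s\pm c\delta$, with $c\in\ZZ$. If $c\ne0$, one of these two roots is negative, so $s$ is addable or removable at $I$, according to the sign of $c$. If $s$ is neither, then $c=0$ and $ws=sw$ in $W$. In that case $ws\notin F$, for otherwise $sw$ would be a reduced word of the same fully commutative element, and $s$ would be addable. Together with the mirror image, this shows that $C_e(H)$ is closed. So Proposition~\ref{prop:affine} applies, and it identifies $H$ in type $\tilde G_2$.

In the other types we bound the number of possible $H$. For a cut $I$ put
\[
\mu_I(s)=-1+\sum c_{st},
\]
the sum being over the occurrences of neighbours $t$ after the last $s$ in $I$. This is $1$ if $s$ is addable, $-1$ if $s$ is removable, and $0$ otherwise. The $c_{st}$ with $s,t\in S_0$ define a finite root system with Weyl group $W_0$. Regard $\mu_I$ as a weight for it, with $\langle\mu_I,\alpha_s^\vee\rangle=\mu_I(s)$. Adding or removing a letter $t\in S_0$ reflects $\mu_I$ in $t$. If neither is possible, then $t$ fixes $\mu_I$. So the weights $\mu_I$ form a $W_0$-stable set, and we can choose $I$ with $\mu_I$ dominant and nonzero.

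The orbit of this weight has all coordinates in $\{0,\pm1\}$, so it is a minuscule fundamental weight, belonging to a vertex $s_*\in S_0$. The translation $y_I^e$ commutes with $S_0\setminus\{s_*\}$ and begins with $s_*$. This determines its vector up to a positive factor. Two heaps giving the same $s_*$ therefore have periods with a common power in $W$. That power is fully commutative, so the heaps are isomorphic.

For $W_0$ of type $A_n$, $B_n$, $D_n$, $E_6$, $E_7$, $E_8$, $F_4$, the number of vertices that are minuscule for some root system with Weyl group $W_0$ is $n,2,3,2,1,0,0$ respectively. The table attains these bounds. In the listed heaps all gaps have two elements in their content, apart from short gaps that form braids of length $3$ on edges labelled $4$ and of length $5$ on the edge labelled $6$. So these heaps are fully commutative. They are distinguished as follows.
\begin{itemize}
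\item In type $\tilde A_n$, there are $i$ indices $j$ modulo $n+1$ with $s_j$ before $s_{j+1}$, and shifts preserve this number.
\item In types $\tilde B,\tilde C,\tilde D$, only the heap in the second row has an $s_1$-gap with no letter of the left cap. The other two heaps of type $\tilde D$ differ in the first letter of the right cap that lies above an $f_1$.
\item In type $\tilde E_6$, each $0$-gap misses one arm, and the arms are missed in opposite cyclic orders.
\end{itemize}

Each listed word $y$ has a letter that occurs once, so $y\in C_1(H(y))$. Its powers $y^j$ are ample, except for $j=1$ in the cases $(\dagger)$. If $y_I^j$ is ample and $y_I^js\in F$, then $y_I^{je}s\in F$ by Lemma~\ref{lem:ample}, so $s$ is addable because $C_e(H)$ is closed. With the mirror image, this shows that $C_j(H)$ is closed. In the cases $(\dagger)$, the traces $ys_k$ and $yt$ respectively lie in $F$ and do not begin with the added letter.
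\end{proof}

\section{Bounded classes}\label{sec:maximal}

An element $u\in F$ is {\it right-maximal} if $us\notin F$ for all $s\in S$. It is {\it left-maximal} if the mirror condition holds, and {\it maximal} if both hold.

\begin{defi}\label{def:adm}
Let $\Gamma$ be a tree with finite labels. A choice of root is {\it admissible} if every edge with label $m\ge4$, say with parent $t$ and child $s$, satisfies the following conditions:
\begin{itemize}
\item[(i)] $s$ is the only child of $t$;
\item[(ii)] the edge from $t$ to its parent, if there is one, is simple;
\item[(iii)] if $m\ge5$, then $s$ has no children.
\end{itemize}
An {\it admissible tree} is a tree with finite labels that has an admissible root.
\end{defi}

All simply laced trees are admissible. So are the graphs of all finite and affine types other than $\tilde A_n$ and $\tilde C_2$.

\begin{lemma}\label{lem:root}
Let $u$ be right-maximal. Then $u$ is ample, $\Gamma$ is a tree, and $u$ has a unique last letter $\rho$, which is an admissible root. The last occurrence of each $s\ne\rho$ is followed by exactly one occurrence of a neighbour, namely its parent.
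\end{lemma}

\begin{proof}
By (B), $u$ has full support and $r_s(u)\le1$ for all $s$. Direct each edge towards the end whose last occurrence comes later. Every vertex has at most one outgoing edge, and a last letter $\rho$ has none. Hence $\Gamma$ is a tree and all edges point towards $\rho$. For a child $s$ of $t$, the trace $us$ has a braid of length $m_{st}$ ending at the new letter. So the labels are finite and $u$ is ample.

If $t$ occurs at least twice, the last $t$-gap contains the last occurrence of every child of $t$. If $m_{st}\ge4$, this gap has content $\{s\}$, which gives (i). If $m_{st}\ge5$, the last $s$-gap has content $\{t\}$, which gives (iii). Suppose that $m_{st}\ge4$ and that the edge from $t$ to its parent $v$ is not simple. Then the content of the last $v$-gap is just the last $t$. So the last but one $v$ lies in the last $t$-gap, a contradiction. This gives (ii).
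\end{proof}

The converse is proved in Section~\ref{sec:construction}:

\begin{prop}\label{prop:exist}
If $\Gamma$ is an admissible tree, then $F$ has a maximal element.
\end{prop}

\begin{defi}\label{def:tight}
A {\it border} of $u\in F$ is a trace $x$ such that $u=wx=xw'$ for some $w,w'$. It is {\it tight} if $w$ is ample, every element of $F$ with prefix $w$ is a prefix of $u$, and every element of $F$ with suffix $w'$ is a suffix of $u$.
\end{defi}

An element with a tight border is maximal. Conversely, $1$ is a tight border of every maximal element.

Let $x$ be a border of $u$, and let $x=v\bar v$. Both $v$ and $wv$ are prefixes of $u$, so $wv=vw_v$ for a unique trace $w_v$. Thus $u=v\,w_v\,\bar v$. We define
\[
z_{u,x}=\sum_{x=v\bar v}a_{w_v}.
\]

\begin{ex}\label{ex:G2}
In type $\tilde G_2$, with the letters of Proposition~\ref{prop:affine}, the only admissible root is $v$. So the edge word on $\{s,t\}$ of a maximal element begins with the braid $tstst$. A further $t$-gap could contain no $s$ and at most one $v$, which is impossible. Hence $u=vtststv$ is the only maximal element. Its tight borders are $1$ and $v$. They give $z_{u,1}=a_u$ and $z_{u,v}=a_{vtstst}+a_{tststv}$.
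\end{ex}

\begin{prop}\label{prop:bounded}
The map $(u,x)\mapsto\{w_v\mid x=v\bar v\}$ is a bijection from the maximal elements equipped with a tight border to the bounded classes. The sum of this class is $z_{u,x}$.
\end{prop}

\begin{proof}
Let $x$ be tight. If $vs$ is a prefix of $x$, then $w_vs=sw_{vs}$ is a factor of $u$. So the $w_v$ are linked by shifts. Conversely, let $w_vs\in F$. As $w_v$ is ample, Lemma~\ref{lem:ample} gives $wvs=vw_vs\in F$. By tightness, $vs$ is a prefix of $x$. The mirror argument shows that $sw_v\in F$ only if $v$ ends with $s$. Hence the $w_v$ form a closed class. It is bounded, because only finitely many elements of $F$ begin with $w$.

The class determines $(u,x)$, since $w=w_1$ is its only left-maximal element and $u$ is the longest element of $F$ with prefix $w$. The $w_v$ are distinct, since every maximal sequence of shifts starting at $w_v$ spells $\bar v$.

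Now let $C$ be any bounded class. We claim that there is no infinite sequence of shifts starting from $w_0\in C$. Let $\theta$ be the translation of $H(w_0)$ by one copy of $w_0$. Such a sequence would give cuts $I_0\subset I_1\subset\cdots$, growing by one element at a time, with $\theta I_{j+1}\setminus I_j\in F$. These cuts exhaust $H(w_0)$. Since $w_0^2\notin F$, there is an obstruction whose last element is the one in $\theta I_{j+1}\setminus\theta I_j$, for some $j$. By the length bound in Lemma~\ref{lem:square}, the whole obstruction lies in $\theta I_{j+1}\setminus I_j$. This contradiction proves the claim.

By the mirror image of the claim and closedness, $C$ contains a left-maximal element $w$. So all elements of $C$ are ample, by Lemma~\ref{lem:root}. Shifting from $w$ as long as possible gives $wx=xw'$ with $w'\in C$ right-maximal. Applying Lemma~\ref{lem:ample} at each shift shows that $u=wx$ lies in $F$, and then $u$ is maximal.

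It remains to show that $x$ is tight. Let $wy\in F$. By Proposition~\ref{prop:basis}, $wy$ and $u$ are ideals in the heap of a power of $w$. Suppose that $wy\not\subset u$, and let $p$ be minimal in $wy\setminus u$. The ideal $u\cup\{p\}$ is not in $F$, so it has an obstruction ending at $p$. This obstruction lies in $wy$, a contradiction. So $wy$ is a prefix of $u$. The condition on $w'$ is the mirror image.
\end{proof}

\section{Description of the center}\label{sec:center}

If $W$ is affine, let $H_1,\dots,H_\nu$ be the heaps listed in Section~\ref{sec:periodic}. Put $e_i=2$ in the cases $(\dagger)$ and $e_i=1$ otherwise. If $W$ is not affine, put $\nu=0$.

\begin{thm}\label{thm:center}
\begin{enumerate}
\item The center $Z$ has a basis consisting of $1$, the elements $z_{C_j(H_i)}$ with $1\le i\le\nu$ and $j\ge e_i$, and the elements $z_{u,x}$ with $u$ maximal and $x$ a tight border of $u$.
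\item The $z_{u,x}$ span the nilradical $\Nil$ of $Z$, which is annihilated by every central element without constant term. The other basis elements span a subalgebra, and $z_{C_j(H_i)}\mapsto\ttt_i^j$ identifies it with
\[
\kk\oplus\bigoplus_{i=1}^\nu\ttt_i^{e_i}\kk[\ttt_i]\ \subset\ \frac{\kk[\ttt_1,\dots,\ttt_\nu]}{(\ttt_i\ttt_j\mid i\ne j)} .
\]
\item $\Nil\ne0$ if and only if $\Gamma$ is an admissible tree.
\end{enumerate}
\end{thm}

\begin{proof}
Part 1 follows from Proposition~\ref{prop:basis}, since the closed periodic classes are given by Propositions~\ref{prop:affine} and~\ref{prop:list}, and the bounded classes by Proposition~\ref{prop:bounded}. Part 2 follows from Proposition~\ref{prop:product}. In particular $\Nil\ne0$ exactly when a maximal element exists, so part 3 follows from Lemma~\ref{lem:root} and Proposition~\ref{prop:exist}.
\end{proof}

In type $\tilde A$ the graph is a cycle, so $\Nil=0$ and we recover the theorem of \cite{BM}.

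\begin{cor}
We have $Z=\kk$ if and only if $W$ is not affine and $\Gamma$ is not an admissible tree. In that case the generalized Temperley--Lieb algebra $\mathrm{TL}(W)$ also has center $\kk$, for every value of its parameter.
\end{cor}

\begin{proof}
The first statement follows from the theorem, since the affine graphs with $\nu=0$, namely $\tilde E_8$ and $\tilde F_4$, are admissible. By Graham's theorem \cite{Gra}, $\mathrm{TL}(W)$ has a basis of monomials indexed by $F$, so its associated graded algebra for the length filtration is $A$ (see \cite{Na}). The leading term of a central element of $\mathrm{TL}(W)$ is central in $A$.
\end{proof}

\begin{ex}
Let $\Gamma$ be the path $v,t,s$ with $m_{vt}=3$ and $m_{ts}=7$. For every $j\ge0$, the trace
\[
v\,tstst\,(vs\,tst)^j\,vs\,tstst\,v
\]
is maximal, by Lemma~\ref{lem:obstruction}. So $Z=\kk\oplus\Nil$ with $\Nil$ infinite dimensional and $\Nil^2=0$. This center is not Noetherian.
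\end{ex}

A subset of $M$ is {\it recognizable} if the words representing its elements are the language of a finite automaton. Nadeau \cite{Na} constructed such an automaton for $F$. Recognizable sets are effectively closed under intersection, reversal and product \cite{DR}. Their length generating functions are rational and computable, because the lexicographically least representatives of traces form a regular language \cite{AK}.

\begin{cor}\label{cor:rational}
The Hilbert series of $Z$ and $\Nil$ for the grading by length are rational functions that can be computed from $\Gamma$.
\end{cor}

\begin{proof}
It suffices to treat $\Nil$. For $x\in M$, let $U_x$ be the set of ample $w$ for which $\{y\mid wy\in F\}$ is the set of prefixes of $x$. Define $U'_x$ by the mirror condition. The set $\{y\mid wy\in F\}$ depends only on the state reached by $w$ in the automaton. So $U_x$ is recognizable, and it is nonempty for only finitely many $x$, which can be read off from the automaton. Likewise $U_x'$ is recognizable. The elements with tight border $x$ form the recognizable set $U_xx\cap xU'_x$, and $z_{u,x}$ has length $|u|-|x|$. Now sum over $x$.
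\end{proof}

\section{When the algebra is finitely generated over its center}\label{sec:finite}

\begin{thm}
The algebra $A$ is a finitely generated $Z$-module if and only if $A$ is finite dimensional or $W$ is affine.
\end{thm}

\begin{proof}
Let $W$ not be affine, so that $Z=\kk\oplus\Nil$. If the monomials of length at most $D$ generate $A$ over $Z$, then all longer monomials lie in $\Nil A$. As $(\Nil A)^2=0$, all monomials of length at least $2D+2$ vanish.

Let $W$ be affine, and let $L$ bound the lengths of the words listed for $W$ in Section~\ref{sec:periodic}. While reading a sufficiently long $w\in F$, the automaton for $F$ visits some state at two times more than $2L$ apart. So $w$ has a factor $v$ of length greater than $2L$ all of whose powers lie in $F$. Proper parabolic subgroups of $W$ are finite, so $v$ has full support. By Proposition~\ref{prop:list}, $v=y^j$ with $y\in C_1(H_i)$ for some $i$, and $j\ge3$.

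If $y'\in C_1(H_i)$ and $(y')^2y\in F$, then $y$ is a prefix of a power of $y'$ by Proposition~\ref{prop:basis}, so $y=y'$. Hence $z_{C_2(H_i)}a_y=a_{y^3}$. Therefore $a_w$ is the product of a central element and a shorter monomial, and induction on length completes the proof.
\end{proof}

The theorem also holds in rank at most $2$, by Remark~\ref{rem:small}. By the Artin--Tate lemma, $Z$ is a finitely generated algebra in every affine type, so $\Nil$ is finite dimensional there.

\section{The nilradical in the classical affine types}\label{sec:classical}

Let $W$ be of type $\tilde B_n$, $\tilde C_n$ or $\tilde D_n$, with the notation of Section~\ref{sec:periodic}. Following the terminology of \cite{BJN}, a {\it left peak} is a trace $P_j=s_j\cdots s_1fs_1\cdots s_j$. Here $j\ge1$ for a single cap and $j\ge0$ for a fork. A {\it right peak} is $P'_{j'}=s_{j'}\cdots s_kgs_k\cdots s_{j'}$, with $j'\le k$ for a single cap and $j'\le k+1$ for a fork. We use these to define two families of traces.

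\begin{itemize}
\item Let $p,q\ge2$ and $(X_1,\dots,X_{p+q-1})=(P_j,s_{j+1},\dots,s_{j'-1},P'_{j'})$. The {\it rectangle} of size $p\times q$ is
\[
(X_p\cdots X_2X_1)(X_{p+1}\cdots X_2)\cdots(X_{p+q-1}\cdots X_q).
\]
\item Let $h\ge3$ and $(X_1,\dots,X_{h-1})=(P_j,s_{j+1},\dots,s_k)$. A {\it staircase} of height $h$ at the right cap is
\[
(X_h\cdots X_2X_1)(X_h\cdots X_2)\cdots(X_h).
\]
Here $X_h=g$ for a single cap. For a fork, $X_h$ stands alternately for $g_1$ and $g_2$, starting with either. Staircases at the left cap are defined symmetrically.
\end{itemize}

\begin{lemma}\label{lem:shapes}
The maximal elements of $F$ are the rectangles and the staircases.
\end{lemma}

\begin{proof}
These traces are maximal by Lemma~\ref{lem:obstruction}. Conversely, let $u$ be maximal. By Lemma~\ref{lem:root}, it has unique first and last letters, and $l_s(u),r_s(u)\le1$ for all $s$.

Call an $s_i$-gap {\it left-free} if it contains no neighbour of $s_i$ on the side of the left cap. Call an $s_1$-gap {\it left-full} if it contains both $f_1$ and $f_2$ (for a fork) or has content $\{f\}$ (for a single cap). Define right-free and right-full gaps symmetrically. Lemma~\ref{lem:obstruction} gives three facts, each with a symmetric counterpart:
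\begin{itemize}
\item a left-free $s_i$-gap with $i<k$ contains a left-free $s_{i+1}$-gap;
\item a left-free $s_k$-gap is right-full;
\item an $s_k$-gap adjacent to a right-full one is right-free.
\end{itemize}

{\it The first $s_1$-gap exists and is not left-free. It is left-full unless $u$ begins in the left cap.} For a fork, $s_1$ occurs at least twice because it has at least three neighbours. A leaf of the fork that is not the first letter of $u$ is preceded by exactly one $s_1$, which gives the claim. For a single cap, the edge word begins with the braid $s_1fs_1$, unless $u$ begins with $f$. In that case it begins with $fs_1f$, and $s_1$ occurs at least twice because its neighbours have at least three occurrences.

{\it No $s_1$-gap is left-free and no $s_k$-gap is right-free.} Otherwise choose such a gap that starts first in a word for $u$, say a left-free $s_1$-gap $G_1$. There are nested left-free $s_i$-gaps $G_1\supset\dots\supset G_k$. An $s_k$-gap just before $G_k$ would be right-free. It would then contain or be an $s_1$-gap, and so start before $G_1$. Hence $G_k$ is the first $s_k$-gap. Since $l_{s_{i+1}}(u)\le1$, descending induction shows that $G_i$ is the first $s_i$-gap. For $i=1$ this contradicts the previous paragraph.

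Suppose that there is a left-full gap. It is then the only $s_1$-gap. Let $j<k$ be the largest index with a right-free $s_j$-gap, or $0$ if there is none. We claim that the restriction of $u$ to the left cap and $s_1,\dots,s_{j+1}$ is $s_{j+1}P_js_{j+1}$. Indeed, if $1\le i\le j$ and $s_i$ occurs exactly twice, then its gap is right-free. The bounds on $l$ and $r$ for $s_i$ and $s_{i+1}$ then force exactly one $s_{i+1}$ on each side of it, and the claim follows by induction.

Suppose instead that there is no left-full gap. Then no gap is right-free, $u$ begins and ends in the left cap, and every $s_1$-gap contains exactly one letter of the left cap. The symmetric statements hold at the right cap, and this second alternative can hold for at most one cap.

Thus $u$ has one or two peaks. Outside the peaks no gap is left-free or right-free, so adjacent letters alternate, a fork being counted as one letter. By Lemma~\ref{lem:root}, an edge word begins with the end of the edge nearer to the first letter of $u$, and finishes with the end nearer to the last letter. If there is one peak, the multiplicities therefore increase by one at each step from the peak to the other cap, and $u$ is a staircase. If there are two peaks, let $s_a$ and $s_b$ be the first and last letters of $u$, so that $j<a,b<j'$. The multiplicities increase by one up to the index $\min(a,b)$, stay constant up to $\max(a,b)$, and then decrease by one. They equal $2$ at both $j+1$ and $j'-1$. So $a+b=j+j'$ and $u$ is a rectangle.
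\end{proof}

\begin{thm}
In types $\tilde C_n$, $\tilde B_n$, $\tilde D_n$, with $\varphi=0,1,2$ respectively,
\begin{align*}
\dim\Nil={}&\max(n-3,0)+\sum_{\substack{p,q\ge2\\ p+q\le n}}(n+1-p-q)\bigl(\min(p,q)-1\bigr)\\
&+(2-\varphi)\left(\binom n2-1\right)+2\varphi\left(\Bigl\lfloor\frac{n^2}4\Bigr\rfloor-2\right).
\end{align*}
\end{thm}

\begin{proof}
We find the tight borders of each maximal $u$. A border $x\ne1,u$ has a unique last letter, the same as that of $u$. So it is the ideal generated by one occurrence of that letter. For a rectangle, these ideals are the rectangular heaps of size $(p-i)\times(q-i)$ with $1\le i<\min(p,q)$, and all are borders. For a staircase, they are the staircase heaps of height $h-i$ with $1\le i<h$. At a single cap all of these are borders, and at a fork those with $i$ even are. Write $u=wx$.

Let $i\ge2$. Then $w$ is ample. It contains the peaks and both occurrences of each letter enclosing a peak, and hence every gap whose content has more than two elements. Let $I\supset w$ be a prefix of $u$ such that $Is$ is not a prefix. Then $r_s(I)\le1$. If $r_s(I)=1$, the new letter ends a braid of length $3$ on a simple edge, or extends a braid of length $3$ at a single cap. In all cases $Is\notin F$. With the mirror image, this shows that $x$ is tight.

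Let $i=1$. In $w$ the letter $X_2$ is followed by the peak $X_1$, so $wX_2\in F$. This is a prefix of $u$ only if $X_2$ is the first letter of $u$, that is, only if $u$ is a rectangle with $p=2$. The other peak then forces $q=2$. For $p=q=2$ we have $w=X_2X_1X_3$, and $x=X_2$ is tight.

Including the border $1$, a rectangle has $\min(p,q)-1$ tight borders, and one more if $p=q=2$. A staircase has $h-1$ at a single cap and $\lceil h/2\rceil$ at a fork. For $p+q\le n$ there are $n+1-p-q$ rectangles of size $p\times q$. A single cap carries one staircase of each height $3\le h\le n$, and a fork carries two of each height $3\le h\le n-1$. Summing gives the formula.
\end{proof}

For instance, $\dim\Nil$ is $0$, $2$, $4$, $10$ in types $\tilde C_2$, $\tilde B_3$, $\tilde C_3$, $\tilde D_4$.

\section{A construction of maximal elements}\label{sec:construction}

It remains to prove Proposition~\ref{prop:exist}. We first define words on subtrees that are maximal except for certain marked gaps. We then construct such words from the leaves upwards. Finally we choose the root so that no marks remain.

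\subsection*{Step 1: Patterns}

Fix an admissible root, and let $\Gamma_v$ be the subtree formed by a vertex $v$ and its descendants. A {\it pattern} at $v$ is a word $P$ with support $\Gamma_v$, in which some $v$-gaps are {\it marked}, such that:
\begin{itemize}
\item[(P1)] $P$ begins and ends with $v$ and has no empty gap;
\item[(P2)] every obstruction in $P$ has a marked gap among its gaps;
\item[(P3)] for each $s\ne v$ in $\Gamma_v$, both $sP$ and $Ps$ have an obstruction which is a braid through the new letter and involves no marked gap.
\end{itemize}
A pattern at the root without marks is a maximal element of $F$.

Cutting $P$ once inside each marked gap divides it into {\it blocks}. We write $b(v)$ for the number of blocks of the pattern constructed at $v$ below. The pattern is {\it thick} if its first and last blocks each contain $v$ at least twice. We call $\Gamma_v$ a {\it tail} if it is a path of simple edges with $v$ at one end; a single vertex is a tail.

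\subsection*{Step 2: The recursion}

If $v$ has no children, take $P=v$.

{\it Suppose that $v$ has a child $s$ with $m=m_{vs}\ge4$.} It is then the only child.
\begin{itemize}
\item If $m=4$, take the pattern at $s$ and insert one $v$ into every $s$-gap and at both ends. Mark nothing. No $s$-gap is now short, which gives (P2). The braids $vsv$ at the two ends give (P3) for $s$. The edges from $s$ to its children are simple, so the braids required by (P3) for the other letters involve no $s$-gap and are preserved.
\item If $m\ge6$ is even, then $s$ is a leaf. Take the alternating word $vs\cdots v$ of length $m-1$, without marks.
\item If $m\ge5$ is odd, then $s$ is a leaf. Take the alternating word $vs\cdots v$ of length $2m-3$, and mark its middle $v$-gap.
\end{itemize}
In all three cases the pattern is thick and $b(v)\le2$.

{\it Suppose that all edges from $v$ to its children are simple.} Let $\beta$ be the largest value of $b(c)$ over the children $c$. We write down $N+1$ letters $v$, and distribute the blocks of the children's patterns over the $N$ gaps, as follows.
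\begin{itemize}
\item The {\it exceptional case} is that $\beta=2$ and some child has $b(c)=1$. Put $N=5$. For $b(c)=2$, use two copies of the pattern, in gaps $1,2$ and in gaps $4,5$. For $b(c)=1$, use three copies, in gaps $1$, $3$ and $5$.
\item Otherwise we are in the {\it ordinary case}. Put $N=\beta$. For $b(c)\ge2$, put the blocks in order into distinct gaps, including gaps $1$ and $N$. For $b(c)=1$, use one copy if $N=1$, and two copies, in gaps $1$ and $N$, if $N\ge3$.
\end{itemize}
Then mark the short $v$-gaps.

We check that this is a pattern. No $v$-gap is empty. A gap running between two copies of a child's pattern has at least two elements in its content: for the child these are letters $v$, and for its descendants this follows from (P3). Within a copy, the marked $c$-gaps receive a letter $v$ and so are not short, while the unmarked ones are unchanged. Hence the only obstructions are braids $vcv$, and their gaps are marked. Condition (P3) holds for each child because it occurs in gaps $1$ and $N$, and it is inherited for the other descendants.

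If $\Gamma_v$ is a tail, induction gives $b(v)=|\Gamma_v|$. Otherwise $v$ has at least two children or, by induction, a child with a thick pattern. So gaps $1$ and $N$ are unmarked and the pattern at $v$ is thick. For such $v$ we obtain:
\begin{itemize}
\item[(O)] In the ordinary case, $b(v)\le\max(1,\beta-1)$.
\item[(E)] In the exceptional case, $b(v)\le4$. Gaps $2$ and $4$ are marked only if there is exactly one child with $b(c)=2$ and its subtree is a tail with two vertices. Gap $3$ is marked only if there is exactly one child with $b(c)=1$ and it is a leaf.
\end{itemize}

\subsection*{Step 3: The choice of the root}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
If $W$ is finite, an element of $F$ of greatest length is maximal. So we may assume that $\Gamma$ is not of type $A$ or $E_6$.

Start with any admissible root. Let $K$ be the set of vertices joined to it by paths of simple edges, and call a vertex of $K$ a {\it port} if it lies on an edge that is not simple. If the root is a port, the label of that edge is $4$, because $|S|\ge3$. The pattern at the root then has no marks, and we are done.

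Otherwise every port has exactly two neighbours, one of which is in $K$. Moving the root to any vertex of $K$ that is not a port then changes neither the parent nor the child of any port. So all these vertices are admissible roots.

Suppose first that $K$ contains no leaf of $\Gamma$. Then no $\Gamma_v$ with $v\in K$ is a tail. We have $b\le2$ at the ports, and induction using (O) and (E) gives $b=1$ at all other vertices of $K$, including the root.

Suppose now that $K$ contains a leaf. For each such leaf, consider its distance to the nearest vertex that is a port or has degree at least $3$. Take as the root a leaf for which this distance $d$ is greatest, and let $v_0$ be the nearest such vertex. Then every tail $\Gamma_v$ with $v\in K$ has at most $d$ vertices. By induction using (O) and (E), all $v\in K$ satisfy
\[
b(v)\le2\ \text{ if } d=1,\qquad b(v)\le\max(d,4)\ \text{ if } d\ge2 .
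\]
If $d=2$ and $b(v_0)=4$, then by (E) the subtrees below $v_0$ are exactly a leaf and a tail with two vertices. This is type $E_6$, which we have excluded. Hence $b(v_0)\le d+1$ in all cases.

Each of the $d$ vertices above $v_0$ has a single child, and its subtree is not a tail. By (O), the number of blocks drops at each of these vertices until it reaches $1$. The pattern at the root therefore has no marks, and it is a maximal element of $F$.
\end{proof}

\begin{thebibliography}{BJN}

\bibitem[AK]{AK} A.~V. Anisimov and D.~E. Knuth, \emph{Inhomogeneous sorting}, Internat. J. Comput. Inform. Sci. \textbf{8} (1979), 255--260.

\bibitem[BM]{BM} G.~Benkart and J.~Meinel, \emph{The center of the affine nilTemperley-Lieb algebra}, arXiv:1505.02544.

\bibitem[BL]{BL} D.~J. Benson and K.~J. Lim, \emph{Simple modules for affine nilCoxeter algebras}, arXiv:2607.24247.

\bibitem[BJN]{BJN} R.~Biagioli, F.~Jouhet and P.~Nadeau, \emph{Fully commutative elements in finite and affine Coxeter groups}, arXiv:1402.2166.

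\bibitem[Br]{Br} J.~Brichard, \emph{The center of the nilCoxeter and 0-Hecke algebras}, arXiv:0811.2590.

\bibitem[DR]{DR} V.~Diekert and G.~Rozenberg (eds.), \emph{The Book of Traces}, World Scientific, 1995.

\bibitem[Du]{Du} C.~Duboc, \emph{On some equations in free partially commutative monoids}, Theoret. Comput. Sci. \textbf{46} (1986), 159--174.

\bibitem[GG]{GG} C.~Gaetz and Y.~Gao, \emph{Minimal elements for the limit weak order on affine Weyl groups}, arXiv:2101.10230.

\bibitem[Gra]{Gra} J.~J. Graham, \emph{Modular representations of Hecke algebras and related algebras}, Ph.D. thesis, University of Sydney, 1995.

\bibitem[Gr1]{Gr1} R.~M. Green, \emph{Combinatorics of Minuscule Representations}, Cambridge University Press, 2013.

\bibitem[Gr2]{Gr2} R.~M. Green, \emph{The nil Temperley--Lieb algebra of type affine $C$}, arXiv:1703.02609.

\bibitem[Kac]{Kac} V.~G. Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge University Press, 1990.

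\bibitem[MR]{MR} T.~Marquis and S.~Raum, \emph{On the centre of Iwahori-Hecke algebras}, arXiv:2209.06610.

\bibitem[Na]{Na} P.~Nadeau, \emph{On the length of fully commutative elements}, arXiv:1511.08788.

\bibitem[Pe]{Pe} M.~P\'etr\'eolle, \emph{Characterization of cyclically fully commutative elements in finite and affine Coxeter groups}, arXiv:1403.1130.

\bibitem[Po]{Po} A.~Postnikov, \emph{Affine approach to quantum Schubert calculus}, Duke Math. J. \textbf{128} (2005), 473--509.

\bibitem[St]{St} J.~R. Stembridge, \emph{On the fully commutative elements of Coxeter groups}, J. Algebraic Combin. \textbf{5} (1996), 353--385.

\bibitem[Vl]{Vl} M.~Vlasenko, \emph{Description of the center of the affine Temperley-Lieb algebra of type $\widetilde{A_N}$}, arXiv:math/0408392.

\end{thebibliography}

\end{document}
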